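\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Wcr}{W_{\mathrm{cr}}}

\begin{document}

\title[A short proof of Patterson-Sullivan interpolation]{A Short Proof of the Patterson-Sullivan Interpolation Theorem for the Bergman Determinantal Point Process}
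\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Qiu characterized the pluriharmonic functions on the unit ball of $\C^d$ that the Patterson-Sullivan construction recovers, in mean square, from their values on the Bergman determinantal point process. We give a short proof of their theorem, valid for all $\MM$-harmonic functions (cf.\ Theorem~\ref{thm-main}). It rests on one inequality: the variance of any linear statistic is at least one eighth of the corresponding Poisson variance. This inequality is obtained from the reproducing property by a Euclidean dilation. We also derive their three other main results, on weighted Bergman spaces, on weighted harmonic Hardy spaces, and on the impossibility of uniform interpolation of $A^2(\D_d)$ (cf.\ Theorems~\ref{thm-berg}, \ref{thm-hardy} and~\ref{thm-imp}).
\end{abstract}

\maketitle

\section{Introduction}

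Let $\D_d$ be the unit ball of $\C^d$, $d\ge1$, with normalized Lebesgue measure $v$. Let
\[
K(x,y)=(1-x\cdot\bar y)^{-d-1}
\]
be the reproducing kernel of the Bergman space $A^2(\D_d)$, and let $\PP$ be the determinantal point process with kernel $K$. For $d=1$, this is the zero set of the Gaussian power series of Peres and Vir\'ag \cite{PV}. By Bufetov, Qiu and Shamov \cite{BQS}, a $\PP$-typical configuration $X$ is a uniqueness set for $A^2(\D_d)$. Bufetov and Qiu \cite{BQ0,BQ} then showed how to compute a function from its values on $X$, by adapting the construction of Patterson \cite{Pat} and Sullivan \cite{Sul}.

This note gives a short, self-contained proof of the main theorem of \cite{BQ}, namely
\begin{itemize}
\item the characterization of the functions that can be interpolated in mean square (cf.\ Theorem~\ref{thm-main}, proved in \S\ref{sec-fixed}).
\end{itemize}
From the same estimates we deduce the other main results of that paper:
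\begin{itemize}
\item uniform interpolation of Bergman spaces with super-critical weights, and its failure at the critical weight (cf.\ Theorem~\ref{thm-berg});
\item almost sure uniform interpolation of weighted harmonic Hardy spaces (cf.\ Theorem~\ref{thm-hardy});
\item the impossibility of uniform interpolation of $A^2(\D_d)$ (cf.\ Theorem~\ref{thm-imp}).
\end{itemize}
All dimensions are treated at once. Related work is discussed in \S\ref{sec-comments}.

\subsection{Patterson-Sullivan interpolation of a fixed function}

Write $o$ for the origin, $d_B$ for the Bergman distance (see \S\ref{sec-hyp}), and
\[
\delta(x)=1-|x|^2,\qquad d\mu(x)=K(x,x)\,dv(x)=\delta(x)^{-d-1}dv(x).
\]
Let $\HH$ be a separable Hilbert space and let $F:\D_d\to\HH$ be $\MM$-harmonic. This class contains the pluriharmonic functions, and for $d=1$ it is the class of harmonic functions. For $s>d$ and $z\in\D_d$, put $\A_k(z)=\{x:k\le d_B(x,z)<k+1\}$ and
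\begin{equation}\label{def-g}
g_X(s,z;F)=\sum_{k=0}^\infty\Big(\sum_{x\in X\cap\A_k(z)}e^{-sd_B(x,z)}F(x)\Big).
\end{equation}
The Poincar\'e series is $g_X(s,z)=g_X(s,z;1)$. Its expectation $g(s)$ does not depend on $z$. The mean-square error of interpolation is
\[
\EE_F(s,z)=\E\Big\|\frac{g_X(s,z;F)}{g(s)}-F(z)\Big\|^2 .
\]
Following \cite{BQ}, we say that $F$ has \emph{sub-exponential mean-growth} if the sequence
\[
\Lambda_F(k)=e^{-2dk}\int_{\A_k(o)}\|F\|^2d\mu
\]
satisfies $e^{-\alpha k}\Lambda_F(k)\to0$ for every $\alpha>0$, and that $F$ is \emph{tempered} if
\[
\lim_{\alpha\to0^+}\alpha^2I_F(\alpha)=0,\qquad\text{where}\quad I_F(\alpha)=\int_{\D_d}\|F\|^2\,\delta^{\alpha+d-1}\,dv .
\]
Tempered functions have sub-exponential mean-growth (Lemma~\ref{lem-growth}).

\begin{theorem}\label{thm-main}
Let $F:\D_d\to\HH$ be an $\MM$-harmonic function of sub-exponential mean-growth. For each $s>d$ and $z\in\D_d$, the series over $k$ in \eqref{def-g} converges absolutely, both almost surely and in $L^2(\PP;\HH)$. The following are equivalent:
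\begin{itemize}
\item[(i)] $\EE_F(s,z)\to0$ as $s\to d^+$, for some $z\in\D_d$;
\item[(ii)] $\EE_F(s,z)\to0$ as $s\to d^+$, uniformly for $z$ in compact subsets of $\D_d$;
\item[(iii)] $F$ is tempered.
\end{itemize}
\end{theorem}

In \cite{BQ}, the necessity of (iii) is stated for pluriharmonic $F$ only. The key to our proof is the following estimate, in which harmonicity plays no role.

\begin{proposition}\label{prop-var}
For every bounded, compactly supported Borel function $u:\D_d\to\HH$,
\begin{equation}\label{eq-var}
\frac18\int_{\D_d}\|u\|^2d\mu\ \le\ \Var\Big(\sum_{x\in X}u(x)\Big)\ \le\ 2\int_{\D_d}\|u\|^2d\mu .
\end{equation}
\end{proposition}

\subsection{Simultaneous interpolation for families of functions}

For an integrable weight $W\ge0$, let $A^2(W)$ be the space of holomorphic functions on $\D_d$ with $\|f\|_W^2=\int|f|^2W\,dv<\infty$. Put
\[
L(x)=\log\frac4{\delta(x)},\qquad \Wcr(x)=\frac1{\delta(x)L(x)^2}.
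\]
The weight $W$, which may be non-radial, is \emph{super-critical} if $W(x)/\Wcr(x)\to\infty$ as $|x|\to1$.

\begin{theorem}\label{thm-berg}
Let $W$ be super-critical or equal to $\Wcr$. For each $s>d$ and $z\in\D_d$, almost surely the series $g_X(s,z;f)$ converges for all $f\in A^2(W)$. Set
\[
\EE_W(s,z)=\E\sup_{\|f\|_W\le1}\Big|\frac{g_X(s,z;f)}{g(s)}-f(z)\Big|^2 .
\]
\begin{itemize}
\item[(i)] If $W$ is super-critical, then $\EE_W(s,z)\to0$ as $s\to d^+$, locally uniformly in $z$. Moreover, there is a sequence $s_n\to d^+$ such that almost surely, for $v$-almost every $z$,
\[
\lim_{n\to\infty}\sup_{\|f\|_W\le1}\Big|\frac{g_X(s_n,z;f)}{g_X(s_n,z)}-f(z)\Big|=0 .
\]
\item[(ii)] If $W=\Wcr$, then $\liminf_{s\to d^+}\EE_W(s,z)>0$ for every $z\in\D_d$.
\end{itemize}
\end{theorem}

Part (ii) is stated in \cite{BQ} for $d=1$ and $z=o$. Next, let $\Sph_d$ be the unit sphere, and let
\[
P(x,\zeta)=\frac{\delta(x)^d}{|1-x\cdot\bar\zeta|^{2d}},\qquad P[h\nu](x)=\int_{\Sph_d}P(x,\zeta)h(\zeta)\,d\nu(\zeta).
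\]

\begin{theorem}\label{thm-hardy}
Let $\nu$ be a Borel probability measure on $\Sph_d$. Almost every $X$ has the following two properties. First, $\sum_{x\in X}e^{-sd_B(x,z)}|f(x)|<\infty$ for all $s>d$, all $z\in\D_d$ and all $f=P[h\nu]$ with $h\in L^2(\nu)$. Second, for every compact $D\subset\D_d$,
\[
\lim_{s\to d^+}\ \sup_{z\in D}\ \sup_{\|h\|_{L^2(\nu)}\le1}\Big|\frac{g_X(s,z;P[h\nu])}{g_X(s,z)}-P[h\nu](z)\Big|=0 .
\]
\end{theorem}

\subsection{Impossibility of uniform interpolation of $A^2(\D_d)$}

\begin{theorem}\label{thm-imp}
For every $z\in\D_d$ and every bounded, compactly supported Borel function $a:\D_d\to\C$,
\[
\E\sup_{\|f\|_{A^2(\D_d)}\le1}\Big|\sum_{x\in X}a(x)f(x)-f(z)\Big|^2\ \ge\ \frac1{9\,(1-|z|^2)^{d+1}} .
\]
\end{theorem}

In \cite{BQ}, the weight $a$ is non-negative, radial about $z$, and normalized by $\int a\,d\mu=1$. The lower bound there is $1/128$ for $d=1$, and $c_d(1-|z|^2)^{-d-1}$ for $d\ge2$.

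\subsection{Comments}\label{sec-comments}

Several ingredients below are taken from \cite{BQ}: the use of the upper bound in \eqref{eq-var} together with the mean-value property, the encoding of a family of functions as one vector-valued function, and the monotonicity argument for Theorem~\ref{thm-hardy}. The simplification lies mainly in the lower bounds. In \cite{BQ} they come from three separate computations. The first expands $F$ in monomials and estimates each mode by Gamma function asymptotics. The second estimates the kernel of $A^2(\Wcr)$ off the diagonal. The third evaluates a variance by residues. Proposition~\ref{prop-var} replaces all three.

The lower bound in \eqref{eq-var} expresses a spectral gap for the Berezin transform on $L^2(\mu)$, and we do not claim that the existence of this gap is new. It can be read off from Fourier analysis on the hyperbolic space and the formula for the spherical transform of the Berezin kernel, see Unterberger and Upmeier \cite{UU}. Bj\"orklund and Byl\'ehn \cite{BB} use that formula to compute the Bartlett spectrum of $\PP$ for $d=1$; their result gives the constant $1-\pi/4$ for radial $u$. Lazag \cite{Laz} proves a bound of the same type for indicators of balls in homogeneous Gromov hyperbolic spaces.

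Our proof needs no harmonic analysis, special functions or hyperbolic geometry. It follows a principle known for graphs, see Dodziuk and Karp \cite{DK}: there is a spectral gap if, at every vertex, the edges leading away from a root uniformly outweigh those leading towards it. For the Bergman kernel, the inward weight turns out to be computable in one line, see \eqref{eq-dilation}.

\begin{remark}
In the arXiv version of \cite{BQ}, the first of the three computations ends by bounding $\sum_{k\ge1}H(k/m)$, where $H(t)=t^d(1+t)^{-2d-1}$, independently of $m$. This sum is in fact asymptotic to $m\int_0^\infty H$. The lower bound asserted there is nevertheless correct, by Proposition~\ref{prop-two} below. We have not compared this step with the journal version.
\end{remark}

\section{Preliminaries on point processes}

The kernel $K$ defines a locally trace class orthogonal projection on $L^2(v)$. Hence there is a point process $\PP$ on $\D_d$ whose correlation functions with respect to $v$ are $\det(K(x_i,x_j))$, see \cite{Sos,ST}. Only the first two of these are used. Put
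\[
dM(x,y)=|K(x,y)|^2dv(x)\,dv(y),\qquad S(u)=\sum_{x\in X}u(x).
\]
The reproducing property gives
\begin{equation}\label{eq-rep}
\int_{\D_d}|K(x,y)|^2dv(y)=K(x,x).
\end{equation}
Thus $M$ is a symmetric measure with both marginals equal to $\mu$.

Let $u:\D_d\to\HH$ be bounded, Borel and compactly supported. The first two correlation functions give $\E S(u)=\int u\,d\mu$ and
\[
\E\|S(u)\|^2=\int\|u\|^2d\mu+\Big\|\int u\,d\mu\Big\|^2-\iint\langle u(x),u(y)\rangle\,dM(x,y).
\]
For $\Var S(u)=\E\|S(u)-\E S(u)\|^2$ we obtain the standard formula
\begin{equation}\label{eq-dirichlet}
\Var S(u)=\frac12\iint\|u(x)-u(y)\|^2\,dM(x,y).
\end{equation}

\section{Preliminaries on the complex hyperbolic space}\label{sec-hyp}

\subsection{The metric and the mean-value property}

The facts recalled here are in Rudin \cite[\S2.2, \S4.2]{Rud}. Let $\varphi_z$ be the involutive automorphism of $\D_d$ exchanging $z$ and $o$. The Bergman distance is
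\[
d_B(x,z)=\log\frac{1+|\varphi_z(x)|}{1-|\varphi_z(x)|},
\]
and automorphisms preserve both $d_B$ and $\mu$. Since $e^{-d_B(x,o)}=\delta(x)(1+|x|)^{-2}$, the triangle inequality gives
\begin{equation}\label{eq-dist}
\tfrac14e^{-d_B(z,o)}\,\delta(x)\le e^{-d_B(x,z)}\le e^{d_B(z,o)}\,\delta(x).
\end{equation}

A function is $\MM$-harmonic if it is annihilated by the Laplacian of the Bergman metric. Holomorphic functions, their conjugates and the functions $P(\cdot,\zeta)$ are examples. We use only that an $\MM$-harmonic $F$ is continuous and satisfies
\[
\int_{\Sph_d}F(\varphi_z(r\zeta))\,d\sigma(\zeta)=F(z),\qquad z\in\D_d,\quad 0<r<1,
\]
where $\sigma$ is the normalized surface measure. By polar coordinates, for every bounded Borel function $\psi$ on $[0,\infty)$ with bounded support,
\begin{equation}\label{eq-mvp}
\int\psi(d_B(x,z))F(x)\,d\mu(x)=F(z)\int\psi(d_B(x,o))\,d\mu(x).
\end{equation}

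\subsection{Two elementary lemmas}

We write $A\asymp B$ when $A/B$ lies between two positive constants. Under $v$, the variable $\tau=\delta(x)$ has density $d\,(1-\tau)^{d-1}$ on $(0,1)$.

\begin{lemma}\label{lem-g}
We have $(s-d)g(s)\to d\,4^{-d}$ as $s\to d^+$, and $(s-d)g(s)\asymp1$ on $(d,d+1]$.
\end{lemma}

\begin{proof}
By the invariance of $\mu$, we have $g(s)=\int e^{-sd_B(x,o)}d\mu(x)$. Therefore
\[
(s-d)g(s)=\int_0^1\frac{d\,(1-\tau)^{d-1}}{(1+\sqrt{1-\tau})^{2s}}\,(s-d)\tau^{s-d-1}d\tau .
\]
This is positive and continuous in $s>d$. As $s\to d^+$, the probability measures $(s-d)\tau^{s-d-1}d\tau$ tend to the Dirac mass at $0$.
\end{proof}

\begin{lemma}\label{lem-growth}
A function $F$ has sub-exponential mean-growth if and only if $I_F(\alpha)<\infty$ for all $\alpha>0$. This holds whenever $F$ is tempered.
\end{lemma}

\begin{proof}
By \eqref{eq-dist}, $\delta\asymp e^{-k}$ on $\A_k(o)$. Hence, for each fixed $\alpha>0$,
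\[
I_F(\alpha)=\int\|F\|^2\delta^{\alpha+2d}d\mu\asymp\sum_{k\ge0}e^{-\alpha k}\Lambda_F(k),
\]
and the equivalence follows. The last assertion holds because $I_F$ is non-increasing.
\end{proof}

\section{Patterson-Sullivan interpolation of a fixed function}\label{sec-fixed}

\subsection{Proof of Proposition \ref{prop-var}}

The upper bound follows from \eqref{eq-dirichlet} and the inequality $\|a-b\|^2\le2\|a\|^2+2\|b\|^2$.

For the lower bound, let $r=|x|$. Since $K(x,ry)=K(rx,y)$, a dilation and \eqref{eq-rep} give
\begin{equation}\label{eq-dilation}
\int_{|y|<r}|K(x,y)|^2dv(y)=r^{2d}K(rx,rx)=\frac{r^{2d}}{(1+r^2)^{d+1}}\,K(x,x)\le\frac14K(x,x).
\end{equation}
Here we used $1-r^4=(1-r^2)(1+r^2)$ and $r^2\le\frac14(1+r^2)^2$. By \eqref{eq-rep}, the integral over $\{|y|>r\}$ is then at least $\frac34K(x,x)$. Thus, for the restriction of $M$ to $\{|y|<|x|\}$, the marginal of the outer point $x$ is at most $\frac14\mu$, and the marginal of the inner point $y$ is at least $\frac34\mu$. Using \eqref{eq-dirichlet}, symmetry, and $\|a-b\|^2\ge\frac12\|b\|^2-\|a\|^2$, we get
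\begin{align*}
\Var S(u)&=\iint_{|y|<|x|}\|u(x)-u(y)\|^2\,dM\\
&\ge\iint_{|y|<|x|}\Big(\frac12\|u(y)\|^2-\|u(x)\|^2\Big)dM
\ \ge\ \Big(\frac38-\frac14\Big)\int\|u\|^2d\mu .
\end{align*}
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{thm-main}}

Put
\[
J_F(s,z)=\int e^{-2sd_B(x,z)}\|F(x)\|^2d\mu(x).
\]
By \eqref{eq-dist},
\begin{equation}\label{eq-JI}
J_F(s,z)\asymp I_F(2s-2d),
\end{equation}
uniformly for bounded $s>d$ and for $z$ in a compact set. By Lemma~\ref{lem-growth}, these quantities are finite when $F$ has sub-exponential mean-growth.

\begin{proposition}\label{prop-two}
Let $F$ be $\MM$-harmonic of sub-exponential mean-growth, and let $s>d$, $z\in\D_d$. Then \eqref{def-g} converges absolutely, almost surely and in $L^2(\PP;\HH)$, its mean is $g(s)F(z)$, and
\[
\tfrac18J_F(s,z)\le g(s)^2\,\EE_F(s,z)\le2J_F(s,z).
\]
\end{proposition}

\begin{proof}
Let $u_k=\mathbf 1_{\A_k(z)}e^{-sd_B(\cdot,z)}F$, so that the series is $\sum_kS(u_k)$. By \eqref{eq-mvp}, $\E S(u_k)=m_kF(z)$, where $m_k\ge0$ and $\sum_km_k=g(s)$. Fix $s'\in(d,s)$. The upper bound in \eqref{eq-var} gives
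\[
\big(\E\|S(u_k)\|^2\big)^{1/2}\le m_k\|F(z)\|+e^{-(s-s')k}\sqrt{2J_F(s',z)} .
\]
The right side is summable in $k$. This gives both modes of convergence and the value of the mean. Now apply \eqref{eq-var} to $u_0+\dots+u_N$ and let $N\to\infty$.
\end{proof}

Proposition~\ref{prop-two}, Lemma~\ref{lem-g} and \eqref{eq-JI} yield
\begin{equation}\label{eq-main}
\EE_F(s,z)\asymp\alpha^2I_F(\alpha),\qquad\alpha=2(s-d),
\end{equation}
uniformly for $s\in(d,d+1]$ and for $z$ in a compact set. The right side does not depend on $z$, and it tends to $0$ exactly when $F$ is tempered. Theorem~\ref{thm-main} is proved. \qed

\subsection{Almost sure convergence along a sequence}

\begin{corollary}\label{cor-as}
Let $F\not\equiv0$ be $\MM$-harmonic and tempered. Let $s_n\to d^+$ satisfy
\[
\sum_n(s_n-d)^2I_F(2s_n-2d)<\infty;
\]
such sequences exist because $F$ is tempered. Then for each $z$, almost surely,
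\[
\frac{g_X(s_n,z;F)}{g(s_n)}\to F(z),\qquad\frac{g_X(s_n,z)}{g(s_n)}\to1,\qquad\frac{g_X(s_n,z;F)}{g_X(s_n,z)}\to F(z).
\]
Consequently, almost surely these limits hold for $v$-almost every $z$.
\end{corollary}

\begin{proof}
By \eqref{eq-main}, $\sum_n\EE_F(s_n,z)<\infty$, which gives the first limit. For $\alpha\le1$ we have $I_F(\alpha)\ge I_F(1)>0$, while $I_1(\alpha)\le1$. So the constant function $1$ satisfies the same summability condition, and the second limit follows. The third limit is the quotient of the first two. The last assertion follows from Fubini's theorem.
\end{proof}

\section{Simultaneous uniform interpolation}

\subsection{The reproducing kernels with critical and super-critical weights}

\begin{lemma}\label{lem-kernel}
If $W$ is super-critical or equal to $\Wcr$, then $A^2(W)$ is a Hilbert space with a reproducing kernel $K_W$, locally bounded on the diagonal. The function
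\[
\theta_W(x)=\delta(x)^dK_W(x,x)/L(x)
\]
tends to $0$ as $|x|\to1$ if $W$ is super-critical, and $\theta_{\Wcr}\asymp1$ on $\D_d$.
\end{lemma}

\begin{proof}
For holomorphic $f$, the mean $m_f(t)=\int_{\Sph_d}|f(\sqrt t\,\zeta)|^2d\sigma(\zeta)$ is non-decreasing in $t$. Recall Cauchy's formula \cite[\S3.2]{Rud}: $f(x)=\int f(\zeta)(1-x\cdot\bar\zeta)^{-d}d\sigma(\zeta)$ for $f$ holomorphic near $\overline{\D_d}$. Together with the Cauchy-Schwarz inequality, it gives
\begin{equation}\label{eq-cauchy}
\int_{\Sph_d}\frac{d\sigma(\zeta)}{|1-x\cdot\bar\zeta|^{2d}}=\delta(x)^{-d},\qquad
|f(x)|^2\le\frac{m_f(t)}{(1-|x|^2/t)^{d}}\quad(|x|^2<t<1).
\end{equation}
Write $\Wcr(x)=w(|x|^2)$. Then $\int_t^1w=1/\log\frac4{1-t}$.

\smallskip\noindent\emph{Upper bound.}
Suppose that $W\ge N\Wcr$ on $\{|y|^2\ge t_0\}$, where $N>0$ and $\frac12\le t_0<1$. For $t\ge t_0$, polar coordinates give
\[
\|f\|_W^2\ge Nd\int_t^1\tau^{d-1}m_f(\tau)w(\tau)\,d\tau\ge\frac{N\,2^{1-d}\,m_f(t)}{\log\frac4{1-t}} .
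\]
By \eqref{eq-cauchy}, point evaluations are therefore bounded uniformly on compact sets, which proves the first assertion. For $|x|^2>t_0$, take $t=1-\delta(x)/2$. Then $1-|x|^2/t\ge\delta(x)/2$ and $\log\frac4{1-t}\le2L(x)$, so
\[
K_W(x,x)=\sup_{\|f\|_W\le1}|f(x)|^2\le\frac{4^d}N\,\delta(x)^{-d}L(x).
\]
We may take $N=1$ for $\Wcr$, and $N$ arbitrarily large for a super-critical weight.

\smallskip\noindent\emph{Lower bound.}
Fix $x$, write $\delta=\delta(x)$, and let $f(y)=(1-y\cdot\bar x)^{-d}$. Then $f(x)=\delta^{-d}$, and \eqref{eq-cauchy} gives
\[
m_f(t)=(1-t|x|^2)^{-d}\le\min\{\delta^{-d},(1-t)^{-d}\}.
\]
Splitting the integral at $1-t=\sqrt\delta$, we find
\[
\|f\|_{\Wcr}^2\le d\int_0^1m_f(t)w(t)\,dt\le d\Big(\frac{\delta^{-d}}{\log(4/\sqrt\delta)}+\frac{\delta^{-d/2}}{\log4}\Big)\le\frac{C_d\,\delta^{-d}}{L(x)} .
\]
Hence $K_{\Wcr}(x,x)\ge|f(x)|^2/\|f\|_{\Wcr}^2\ge\delta^{-d}L(x)/C_d$.
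\end{proof}

\subsection{Proof of Theorem \ref{thm-berg}}

The function $F(x)=K_W(\cdot,x)\in A^2(W)$ is anti-holomorphic, hence $\MM$-harmonic, and $\|F(x)\|^2=K_W(x,x)$. Thus
\[
\alpha^2I_F(\alpha)=\int\theta_W\,d\lambda_\alpha,\qquad\text{where}\quad d\lambda_\alpha=\alpha^2\delta^{\alpha-1}L\,dv .
\]
As $\alpha\to0^+$, the $\lambda_\alpha$-measure of each compact subset of $\D_d$ tends to $0$. Since
\[
\alpha^2\int_0^1\tau^{\alpha-1}\log\frac4\tau\,d\tau=1+\alpha\log4,
\]
the total mass of $\lambda_\alpha$ is finite and tends to $d$. By Lemma~\ref{lem-kernel}, $I_F(\alpha)<\infty$ for all $\alpha>0$. Moreover, $\alpha^2I_F(\alpha)$ tends to $0$ if $W$ is super-critical, and has a positive lower limit if $W=\Wcr$.

We have $f(x)=\langle f,F(x)\rangle$ for $f\in A^2(W)$. So whenever $g_X(s,z;F)$ converges, all the series $g_X(s,z;f)$ converge, and for every $c>0$,
\[
\sup_{\|f\|_W\le1}\Big|\frac{g_X(s,z;f)}c-f(z)\Big|=\Big\|\frac{g_X(s,z;F)}c-F(z)\Big\|_W .
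\]
In particular, $\EE_W=\EE_F$. The theorem now follows from Proposition~\ref{prop-two}, \eqref{eq-main} and Corollary~\ref{cor-as}. \qed

\subsection{Proof of Theorem \ref{thm-hardy}}

Consider the $\MM$-harmonic function $F(x)=P(x,\cdot)\in L^2(\nu)$. We have $0\le P(x,\zeta)\le4^d\delta(x)^{-d}$, and $P(\cdot,\zeta)$ has mean $1$ on every sphere centred at $o$. Hence
\[
I_F(\alpha)\le4^d\int\delta^{\alpha-1}dv\le4^dd/\alpha ,
\]
and Corollary~\ref{cor-as} applies with $s_n=d+n^{-2}$. Put $Y(s,z)=g_X(s,z;F)/g(s)$, and let $Q\subset\D_d$ be countable and dense. Almost surely, for all $w\in Q$, the series $Y(s_n,w)$ converge in $L^2(\nu)$ and $Y(s_n,w)\to F(w)$. Fix such an $X$.

All terms of these series are non-negative functions on $\Sph_d$, and
\[
e^{-sd_B(x,z)}\le e^{sd_B(z,w)}e^{-s_nd_B(x,w)}\qquad\text{for } s_n\le s.
\]
By dominated convergence, $\sum_{x\in X}e^{-sd_B(x,z)}F(x)$ converges in $L^2(\nu)$ for all $s>d$ and all $z$. Integrating against $|h|\,d\nu$ proves the first assertion of the theorem.

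Now let $s_{n+1}\le s\le s_n$, $w\in Q$ and $d_B(z,w)\le\varepsilon$. Comparing terms gives, $\nu$-almost everywhere,
\[
\kappa_n^{-1}Y(s_n,w)\le Y(s,z)\le\kappa_nY(s_{n+1},w),\qquad\kappa_n=e^{(d+1)\varepsilon}\,\frac{g(s_{n+1})}{g(s_n)} .
\]
By Lemma~\ref{lem-g}, $\kappa_n\to e^{(d+1)\varepsilon}$. If $a\le y\le b$, then $|y-c|\le|a-c|+|b-c|$. Therefore
\[
\limsup_{s\to d^+}\sup_{z:\,d_B(z,w)\le\varepsilon}\|Y(s,z)-F(z)\|\le\sup_{z:\,d_B(z,w)\le\varepsilon}\ \sum_\pm\big\|e^{\pm(d+1)\varepsilon}F(w)-F(z)\big\| .
\]
Cover $D$ by finitely many such balls, each meeting $D$, and let $\varepsilon\to0$. Since $F$ is uniformly continuous on compact sets, $Y(s,\cdot)\to F$ uniformly on $D$. Only one null set has been discarded, so this holds for all compact $D$ at once.

The same argument for the constant function $1$ shows that, almost surely, $g_X(s,z)/g(s)\to1$ locally uniformly. Thus $g_X(s,z;F)/g_X(s,z)\to F(z)$ in $L^2(\nu)$, locally uniformly in $z$. Integrating against $h\,d\nu$ completes the proof. \qed

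\section{Impossibility of simultaneous uniform interpolation}

\begin{proof}[Proof of Theorem \ref{thm-imp}]
Let $K_x=K(\cdot,x)$ and $u(x)=\overline{a(x)}K_x\in A^2(\D_d)$, so that $\langle f,u(x)\rangle=a(x)f(x)$. Set
\[
t^2=\int\|u\|^2d\mu=\int|a(x)|^2K(x,x)^2dv(x),\qquad\beta=\Big\|\int u\,d\mu-K_z\Big\| .
\]
By Proposition~\ref{prop-var}, the expectation in the theorem equals
\[
\E\|S(u)-K_z\|^2=\Var S(u)+\beta^2\ge t^2/8+\beta^2 .
\]
For $f\in A^2(\D_d)$, the Cauchy-Schwarz inequality gives
\[
\Big|\Big\langle f,\int u\,d\mu\Big\rangle\Big|=\Big|\int f(x)a(x)K(x,x)\,dv(x)\Big|\le t\,\|f\|,
\]
so $\|\int u\,d\mu\|\le t$. Consequently,
\[
(1-|z|^2)^{-d-1}=\|K_z\|^2\le(t+\beta)^2\le9\,(t^2/8+\beta^2).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bj\"orklund and M.~Byl\'ehn, \emph{Hyperuniformity and hyperfluctuations of random measures in commutative spaces}, arXiv:2503.01567.

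\bibitem{BQ0} A.~I.~Bufetov and Y.~Qiu, \emph{Patterson-Sullivan measures for point processes and the reconstruction of harmonic functions}, arXiv:1806.02306.

\bibitem{BQ} A.~I.~Bufetov and Y.~Qiu, \emph{The Patterson-Sullivan interpolation of pluriharmonic functions for determinantal point processes on complex hyperbolic spaces}, arXiv:2101.09622. Published, with ``reconstruction'' in the title, in Geom. Funct. Anal. \textbf{32} (2022), 135--192. Our references are to the arXiv version.

\bibitem{BQS} A.~I.~Bufetov, Y.~Qiu and A.~Shamov, \emph{Kernels of conditional determinantal measures and the Lyons--Peres completeness conjecture}, J. Eur. Math. Soc. \textbf{23} (2021), 1477--1519.

\bibitem{DK} J.~Dodziuk and L.~Karp, \emph{Spectral and function theory for combinatorial Laplacians}, in: Geometry of Random Motion, Contemp. Math. \textbf{73}, Amer. Math. Soc., 1988, 25--40.

\bibitem{Laz} P.~Lazag, \emph{Number variance for homogeneous determinantal processes on hyperbolic spaces}, arXiv:2503.19197.

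\bibitem{Pat} S.~J.~Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem{PV} Y.~Peres and B.~Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.

\bibitem{Rud} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{ST} T.~Shirai and Y.~Takahashi, \emph{Random point fields associated with certain Fredholm determinants I}, J. Funct. Anal. \textbf{205} (2003), 414--463.

\bibitem{Sos} A.~Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys \textbf{55} (2000), 923--975.

\bibitem{Sul} D.~Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem{UU} A.~Unterberger and H.~Upmeier, \emph{The Berezin transform and invariant differential operators}, Comm. Math. Phys. \textbf{164} (1994), 563--597.

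\end{thebibliography}

\end{document}
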